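\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=({\arabic*})}

\newtheorem{defn}{Definition}[subsection]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{exmp}[defn]{Example}
\newtheorem{prob}{Problem}[section]

\newtheorem{tagthminner}{Theorem}
\newenvironment{tagthm}[1]{\renewcommand\thetagthminner{#1}\tagthminner}{\endtagthminner}
\newtheorem{tagcorinner}{Corollary}
\newenvironment{tagcor}[1]{\renewcommand\thetagcorinner{#1}\tagcorinner}{\endtagcorinner}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Lf}{\mathcal{L}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\rk}{rk}

\begin{document}

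\title{Weak Sequential Hypercyclicity and Distortion in $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan and Sanders showed in 2004 that an operator can have a weakly dense orbit without having a norm dense one. Since the work of B\`es, Chan and Sanders in 2005, it has been an open problem whether this can still happen when every vector is the weak limit of a \emph{sequence} taken from the orbit. In this article, we show that it can. For every $1\le p<\infty$, the unit translation on a suitable weighted space $L^p(\R,h\,dx)$ is weakly sequentially hypercyclic, but it is neither hypercyclic nor supercyclic. More generally, for every countable ordinal $\beta$ we construct an invertible dissipative composition operator on $L^p$ with an orbit which fills the space after $\beta+1$ rounds of taking weak limits of sequences, while no orbit does so after $\beta$ rounds. Operators of this kind also exist on every separable Banach space containing a complemented copy of $c_0$, $L^1$ or $\ell^p$, $1<p<\infty$. For dissipative systems of bounded distortion, on the other hand, all these notions reduce to hypercyclicity.
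\end{abstract}

\newpage
\tableofcontents
\newpage

%##############################
\section{Introduction}
%##############################

The central notion of linear dynamics is hypercyclicity, the existence of a vector with a dense orbit. A Banach space carries two natural topologies, and so one is led to compare norm dense orbits with weakly dense orbits. For linear subspaces the two kinds of density agree, but orbits are far from being convex. The books \cite{BM} and \cite{GP} give an account of the field, and Chapter~10 of the former is devoted to the weak topology.

Chan and Sanders \cite{CS} constructed bilateral weighted shifts on $\ell^p(\Z)$, $2\le p<\infty$, which are weakly hypercyclic but not hypercyclic. Their examples depend on the fact that a point in the weak closure of a set need not be the weak limit of a sequence from that set. B\`es, Chan and Sanders \cite{BCS} therefore considered \emph{weakly sequentially hypercyclic} operators, those having an orbit such that every vector is the weak limit of a sequence of its points. They proved that a weighted shift with this property is hypercyclic. Shkarin \cite{Sh} obtained the same conclusion from the formally weaker assumption that the whole space is the only weakly sequentially closed set containing the orbit. He also showed that weakly hypercyclic bilateral weighted shifts on $\ell^p(\Z)$, $1\le p<2$, are hypercyclic. These works leave the following problem; see also \cite[Chapter~10]{BM}.

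\begin{center}
\emph{Is every weakly sequentially hypercyclic operator hypercyclic?}
\end{center}

For supercyclicity, where scalar multiples of the orbit are allowed, the analogous question has a negative answer: Bayart and Matheron \cite{BM06} found weakly sequentially supercyclic unitary operators, and these cannot be supercyclic. Since unitary operators have bounded orbits, such examples say nothing about the problem above. We know of no earlier counterexample to it on any Banach space. Nor do we know of an earlier example which separates the sequential notion of \cite{BCS} from the one of \cite{Sh}.

In this article we answer the problem in the negative, on Hilbert space and on every $L^p[0,1]$, $1\le p<\infty$. We obtain the answer as the first case of a more precise result. Starting from an orbit, one can add the weak limits of its sequences, then the weak limits of sequences in the enlarged set, and so on transfinitely. We say that an operator is $\alpha$-sequentially hypercyclic if some orbit fills the space after $\alpha$ steps. Theorem~\ref{thmWS} gives, for every countable ordinal $\beta$, an invertible composition operator which is $(\beta+1)$-sequentially hypercyclic and is not even $\beta$-sequentially supercyclic. Its inverse is not $\alpha$-sequentially hypercyclic for any $\alpha$. Thus the notions of \cite{BCS} and \cite{Sh} are different, and uncountably many distinct classes lie between them. Theorem~\ref{thmBS} carries these examples to many other Banach spaces.

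Our setting on $L^p$ is taken from the work of D'Aniello, Darji and Maiuriello \cite{DDM} on the shadowing property. They view a dissipative composition operator $T_f$ as a shift along the iterates $f^n(W)$ of a wandering set, and they produce examples by prescribing the Radon--Nikodym derivatives on these iterates. When the distortion is bounded, they show that averaging over each $f^n(W)$ maps $T_f$ onto a weighted shift. This factor map shows that no counterexample has bounded distortion (Theorem~\ref{thmBD}). In our examples, we make the derivative on $f^n(W)$ very small on one half of $W$ and very large on the other half, and we let the halves run through independent sets. The points of an orbit can then take prescribed values on only one half of $W$ at a time, which excludes norm density. A weak limit averages over the two halves and removes this defect.

We point out some further sources. The systematic use of composition operators in linear dynamics began with \cite{BDP}; see \cite{DDM2} for their relation to weighted shifts and \cite{BM26, DGV} for recent examples. Shifts with operator weights whose orbits reach their targets only up to an error of controlled size were used by Badea, Grivaux and M\"uller \cite{BGM} and by Bayart \cite{Ba} to construct $\varepsilon$-hypercyclic operators which are not hypercyclic. In our construction the error is, in addition, weakly null. The obstruction to supercyclicity is of the type found by Salas \cite{Sa} for bilateral shifts. Transfinite sequential closures go back to Banach and Mazurkiewicz (see the survey \cite{Os}), and our trees iterate the pattern of von Neumann's set $\{e_n+ne_m: m>n\}$.

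Section~2 collects definitions and background. Section~3 contains the statements and some explicit examples. The proofs are in Section~4, and Section~5 lists a few questions.

%##############################
\section{Definitions and Background Results}
%##############################

Banach spaces are taken over $\K=\R$ or $\mathbb C$, and operators are bounded and linear. We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $\Orb(x,T)=\{T^nx:n\in\N_0\}$. The first uncountable ordinal is $\omega_1$. We often use that weakly convergent sequences are bounded and that closed subspaces are weakly closed.

\subsection{Weak Sequential Closures}

\begin{defn}
Let $A$ be a subset of a Banach space $Y$. We let $A^{(0)}$ be the norm closure of $A$, and $A^{(\beta+1)}$ the set of weak limits of sequences in $A^{(\beta)}$. For a limit ordinal $\lambda$, we let $A^{(\lambda)}=\bigcup_{\beta<\lambda}A^{(\beta)}$.
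\end{defn}

These sets increase with the ordinal. A norm null perturbation does not change a weak limit, so $A^{(1)}$ is exactly the set of weak limits of sequences in $A$. The following facts are standard.

\begin{lem}\label{closures}
Let $A\subseteq Y$.
\begin{enumerate}
\item If $\Pi:Y\to Y'$ is an operator, then $\Pi(A^{(\alpha)})\subseteq \Pi(A)^{(\alpha)}$ for all $\alpha$.
\item $A^{(\omega_1)}$ is the smallest weakly sequentially closed set containing $A$.
\item If $Y^*$ is separable, then $A^{(\omega_1)}=A^{(\alpha)}$ for some countable $\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) follows by induction. So does the fact that a weakly sequentially closed set containing $A$ contains every $A^{(\alpha)}$. As any sequence in $A^{(\omega_1)}$ lies in some $A^{(\beta)}$ with $\beta$ countable, we obtain (2).

For (3), let $B_r$ be the closed ball of radius $r\in\N$ about $0$. It is separable and metrizable in the weak topology. If $F_{\beta,r}$ is the weak closure of $A^{(\beta)}\cap B_r$, then $A^{(\beta+1)}=\bigcup_rF_{\beta,r}$. An increasing family of closed subsets of a separable metrizable space, indexed by the countable ordinals, is eventually constant. Hence there is a countable $\beta$ with $F_{\beta+1,r}=F_{\beta,r}$ for all $r$, and then $A^{(\beta+2)}=A^{(\beta+1)}$.
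\end{proof}

\subsection{Hypercyclicity and its Weak Forms}

\begin{defn}
Let $\alpha\le\omega_1$. An operator $T$ on $Y$ is \emph{$\alpha$-sequentially hypercyclic} if $\Orb(x,T)^{(\alpha)}=Y$ for some $x\in Y$. It is \emph{$\alpha$-sequentially supercyclic} if $(\K\cdot\Orb(x,T))^{(\alpha)}=Y$ for some $x\in Y$.
\end{defn}

For $\alpha=0$ we recover hypercyclicity and supercyclicity. The case $\alpha=1$ is the notion of \cite{BCS}, and we reserve the name \emph{weakly sequentially hypercyclic} for it. The case $\alpha=\omega_1$ is the notion used in \cite{Sh}. An operator with a weakly dense orbit is \emph{weakly hypercyclic}. For $1\le\alpha\le\omega_1$, the relations are as follows.
\[
\begin{array}{ccccc}
\text{hypercyclic}&\Longrightarrow&\alpha\text{-seq. hypercyclic}&\Longrightarrow&\text{weakly hypercyclic}\\
\Downarrow&&\Downarrow&&\\
\text{supercyclic}&\Longrightarrow&\alpha\text{-seq. supercyclic}&&
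\end{array}
\]

An operator $T'$ on $Y'$ is a \emph{factor} of $T$ if $\Pi T=T'\Pi$ for some surjective operator $\Pi:Y\to Y'$. By Lemma~\ref{closures}(1), $\alpha$-sequential hypercyclicity and $\alpha$-sequential supercyclicity pass to factors.

An operator $S$ is \emph{mixing} if, for all nonempty open sets $U$ and $V$, we have $S^n(U)\cap V\ne\emptyset$ for all large $n$. Every separable infinite-dimensional Banach space supports a mixing operator of the form $I+K$ with $K$ compact (\cite{Gr}; see also \cite[Chapter~8]{GP}). Such an operator is Fredholm of index $0$ and has dense range, so it is invertible.

The next observation is elementary and presumably known. It shows that our problem has a positive answer on some spaces.

\begin{prop}\label{compact}
Let $T$ be an $\omega_1$-sequentially hypercyclic operator on $Y$. If $Y$ has the Schur property, or if $T=\lambda I+K$ with $K$ compact, then $T$ is hypercyclic.
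\end{prop}
\begin{proof}
Suppose that $\Orb(x,T)^{(\omega_1)}=Y$. In the first case, put $K=I$. In both cases $K$ commutes with $T$ and sends weakly convergent sequences to norm convergent ones. By induction, $K(Y)$ is contained in the norm closure of $\Orb(Kx,T)$. It remains to see that $K$ has dense range in the second case. Otherwise, a nonzero functional $y^*$ vanishes on $K(Y)$. The numbers $y^*(T^nx)=\lambda^ny^*(x)$ are then not dense in $\K$, contrary to Lemma~\ref{closures}(1).
\end{proof}

This applies to all operators on $\ell^1$, and to all operators on the space of Argyros and Haydon \cite{AH}.

\subsection{Dissipative Systems and Bounded Distortion}

We follow the terminology of \cite{DDM}. Let $(X,\B,\mu)$ be a $\sigma$-finite measure space and $f:X\to X$ a bimeasurable bijection. We always assume that, for some $c>0$,
\begin{equation}\label{star}
\mu(f^{-1}(B))\le c\,\mu(B)\quad\text{and}\quad \mu(f(B))\le c\,\mu(B)\qquad(B\in\B).\tag{$\star$}
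\end{equation}
The \emph{composition operator} $T_f\varphi=\varphi\circ f$ is then invertible on $L^p(X)$, $1\le p<\infty$.

\begin{defn}
The system $(X,\B,\mu,f)$ is \emph{dissipative, generated by $W\in\B$}, if $0<\mu(W)<\infty$ and the sets $f^n(W)$, $n\in\Z$, form a partition of $X$. It has \emph{bounded distortion} if, moreover, there is $K>0$ such that
\[
K^{-1}\,\frac{\mu(B)}{\mu(W)}\le\frac{\mu(f^n(B))}{\mu(f^n(W))}\le K\,\frac{\mu(B)}{\mu(W)}
\]
for all $n\in\Z$ and all measurable $B\subseteq W$.
\end{defn}

Put $a_n=\mu(f^n(W))$. Let $\ell^p(a)$ be the space of scalar sequences with $\|y\|^p=\sum_{n\in\Z}|y_n|^pa_n<\infty$, and let $\sigma$ be the shift $(\sigma y)_n=y_{n+1}$ on it. Multiplying the $n$-th coordinate by $a_n^{1/p}$ turns $\sigma$ into a weighted shift on $\ell^p(\Z)$. With this change of notation, the factor map of \cite{DDM} takes the following form.

\begin{lem}[\cite{DDM}: Lemma 4.2.3]\label{factor}
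For a dissipative system of bounded distortion generated by $W$, the formula
\[
(\Pi\varphi)_n=\frac1{\mu(W)}\int_W\varphi\circ f^n\,d\mu
\]
defines a surjective operator $\Pi:L^p(X)\to\ell^p(a)$ with $\Pi T_f=\sigma\Pi$.
\end{lem}

%##############################
\section{Main Results and Examples}
%##############################

\subsection{Weak Sequential Hypercyclicity Results}

We give a name to the list of properties which our operators will have.

\begin{defn}\label{type}
Let $\beta$ be a countable ordinal. An invertible operator $T$ on a Banach space $Y$ is \emph{of type $\beta$} if the following hold.
\begin{enumerate}
\item $\Orb(x,T)^{(\beta+1)}=Y$ for a residual set of vectors $x$. In particular, $T$ is $(\beta+1)$-sequentially hypercyclic.
\item $T$ is not $\beta$-sequentially supercyclic.
\item $T^{-1}$ is not $\omega_1$-sequentially hypercyclic.
\end{enumerate}
\end{defn}

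\begin{tagthm}{WS}[Weak Sequential Hierarchy]\label{thmWS}
Let $1\le p<\infty$ and let $\beta$ be a countable ordinal. There is a dissipative system $(X,\B,\mu,f)$ such that $L^p(X)$ is isometric to $L^p[0,1]$ and $T_f$ is of type $\beta$ on $L^p(X)$.
\end{tagthm}

\begin{tagcor}{HS}[Hilbert Space]\label{corHS}
The following hold on a separable infinite-dimensional Hilbert space.
\begin{enumerate}
\item There is a weakly sequentially hypercyclic operator which is not supercyclic, and hence not hypercyclic.
\item The classes of $\alpha$-sequentially hypercyclic operators, $0\le\alpha\le\omega_1$, are pairwise distinct. The last one is the union of the others.
\item Statement {\rm(2)} also holds with ``supercyclic'' in place of ``hypercyclic''.
\end{enumerate}
\end{tagcor}
\begin{proof}
Take $p=2$ in Theorem~\ref{thmWS}. An operator of type $0$ gives (1). If $\alpha<\alpha'\le\omega_1$, an operator of type $\alpha$ belongs to both classes of index $\alpha'$ and to neither class of index $\alpha$. The assertion about unions is Lemma~\ref{closures}(3).
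\end{proof}

Proposition~\ref{compact} shows that some hypothesis on the space is needed in the next result.

\begin{tagthm}{BS}[Banach Spaces]\label{thmBS}
Let $Y$ be a separable Banach space containing a complemented subspace isomorphic to $c_0$, to $L^1[0,1]$, or to $\ell^p$ for some $1<p<\infty$. Then $Y$ supports an operator of type $\beta$ for every countable ordinal $\beta$.
\end{tagthm}

By Sobczyk's theorem, this covers every separable space containing $c_0$, for instance $C[0,1]$. On $\ell^1$ there is no operator of any type $\beta$, but our construction still gives the following. By the result of Shkarin quoted in the introduction, the operator cannot be a bilateral weighted shift.

\begin{prop}\label{ellone}
There is an invertible operator on $\ell^1$ which is weakly hypercyclic but not supercyclic.
\end{prop}

Finally, the systems in Theorem~\ref{thmWS} cannot have bounded distortion.

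\begin{tagthm}{BD}[Bounded Distortion]\label{thmBD}
Let $(X,\B,\mu,f)$ be a dissipative system of bounded distortion generated by $W$, and assume that $L^p(X)$ is separable. The following are equivalent.
\begin{enumerate}
\item $T_f$ is $\omega_1$-sequentially hypercyclic.
\item $\liminf_{n\to\infty}\big(\mu(f^n(W))+\mu(f^{-n}(W))\big)=0$.
\item $T_f$ is hypercyclic.
\end{enumerate}
\end{tagthm}

For weighted shifts this is the result of \cite{BCS, Sh}. The equivalence of (2) and (3) is known; see \cite{BDP, DDM2}.

\subsection{Examples}\label{examples}

The following notation is used for the rest of the article. For $k\in\N$, let
\[
I_k=\{k^2-k,\dots,k^2+k\}.
\]
These blocks cover $\N_0$, and consecutive blocks share an endpoint. Put
\[
d_n=d_{-n}=k-|n-k^2|\qquad(n\in I_k).
\]
So, for $n\in I_k$, the number $d_n$ is the distance from $n$ to the nearest endpoint of $I_k$. We have $|d_{n+1}-d_n|=1$ for all $n\in\Z$.

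Both examples below are special cases of the construction in Section~\ref{proofWS}.

\begin{exmp}[Type $0$]\label{ex0}
Let $X=\R$, $f(x)=x+1$ and $W=[0,1)$. Let $C_j$ be the set of points of $W$ whose $j$-th binary digit is $1$, and let $\tau:\N\to\N$ take every value infinitely often. For $n\in\Z$ and $u\in W$, put
\[
h(n+u)=\begin{cases}
2^{pd_n}&\text{if } n\in I_k\text{ and }u\notin C_{\tau(k)}\text{ for some }k,\\
2^{-pd_n}&\text{otherwise.}
\end{cases}
\]
Then $T_f$ is weakly sequentially hypercyclic on $L^p(\R,h\,dx)$, and it is not supercyclic.

The norm closure of a typical orbit contains every function supported in $C_j+\Z$, for each $j$. This suffices for weak sequential hypercyclicity, because $2\chi_{C_j+\Z}\,\varphi\to\varphi$ weakly for every $\varphi$. On the other hand, for every $\varphi$ the function $T_f^n\varphi$ is almost zero on one half of $W$ when $n$ is large.
\end{exmp}

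\begin{exmp}[Type $1$]
Take independent sets $C_j$ and $C_{j,m}$ in $W$, $j,m\in\N$, of measure $1/2$ and $2^{-j-1}$, respectively. In Example~\ref{ex0}, replace the family $\{C_j\}$ by the family $\{C_j\cap C_{j,m}\}$. In the weak topology of $L^p(W)$,
\[
2^{j+2}\chi_{C_j\cap C_{j,m}}\xrightarrow[m\to\infty]{}2\chi_{C_j}\xrightarrow[j\to\infty]{}1 .
\]
The two limits cannot be merged into one, since the supports shrink as $j$ grows. The resulting operator is $2$-sequentially hypercyclic, but it is not weakly sequentially hypercyclic.
\end{exmp}

%##############################
\section{Proofs}
%##############################

The sets in the examples above enter only through the projections which they define. We work with projections from the start, so that one argument gives both Theorem~\ref{thmWS} and Theorem~\ref{thmBS}.

\subsection{A Shift Built from Projections}\label{shift}

Let $E$ be a separable infinite-dimensional Banach space. Let $\{P_t\}_{t\in\Lf}$ be a countably infinite family of projections on $E$ such that
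\[
\kappa=\sup_{t\in\Lf}\big(\|P_t\|+\|I-P_t\|\big)<\infty,
\]
and let $R_t=P_t(E)$. Fix a map $\tau:\N\to\Lf$ which takes every value infinitely often. Define invertible operators on $E$ by
\[
D_n=\begin{cases}
2^{-d_n}I&\text{if }n\le0,\\
2^{-d_n}P_{\tau(k)}+2^{d_n}(I-P_{\tau(k)})&\text{if }n\in I_k.
\end{cases}
\]
At the endpoints of the blocks, and in particular at $n=0$, every applicable formula gives $D_n=I$.

Fix one of the spaces $\ell^p(\Z;E)$, $1\le p<\infty$, or $c_0(\Z;E)$. Let $\E$ be the space of sequences $x=\{x_n\}_{n\in\Z}$ in $E$ for which $\{D_nx_n\}_{n\in\Z}$ belongs to the chosen space, and let $\|x\|$ be the norm of $\{D_nx_n\}$ there. Thus $\E$ is isometric to the chosen space. Every $x\in\E$ is the limit of its finite truncations, and
\begin{equation}\label{coord}
\|D_nx_n\|\le\|x\|\quad(n\in\Z),\qquad \|D_nx_n\|\to0\quad(|n|\to\infty).
\end{equation}
We define
\[
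(Tx)_n=x_{n+1},\qquad \E_t=\{x\in\E: x_n\in R_t\text{ for all }n\in\Z\}.
\]
If $n<0$, then $D_nD_{n+1}^{-1}=2^{\pm1}I$. If $n\ge0$, then $n$ and $n+1$ lie in a common block $I_k$, and $D_nD_{n+1}^{-1}=2^{\pm1}P_{\tau(k)}+2^{\mp1}(I-P_{\tau(k)})$. Hence $T$ is an invertible operator on $\E$, with $\|T^{\pm1}\|\le2\kappa$.

The first lemma says which vectors an orbit can approximate.

\begin{lem}\label{reach}
Let $S$ be a mixing operator on a separable Banach space $Y$, where $Y=\{0\}$ is allowed. For a residual set of vectors $\xi\in\E\oplus Y$,
\[
\E_t\oplus Y\subseteq\Orb(\xi,T\oplus S)^{(0)}\qquad\text{for all }t\in\Lf.
\]
\end{lem}
\begin{proof}
Let $t\in\Lf$, and let $u\in\E$ and $v\in\E_t$ be supported in $\{-m,\dots,m\}$. Take $k>m$ with $\tau(k)=t$, and put $n=k^2$. For $|l|\le m$ we have
\[
D_{l-n}u_l=2^{|l|-k}u_l,\qquad D_{l+n}v_l=2^{|l|-k}v_l,
\]
the second because $v_l\in R_t$. So $T^nu\to0$ and $T^{-n}v\to0$ as $k\to\infty$ with $\tau(k)=t$. Along these times, $u+T^{-n}v\to u$ and $T^n(u+T^{-n}v)\to v$. It follows that $T^n(U)\cap V\neq\emptyset$ for infinitely many $n$ whenever $U,V\subseteq\E$ are open, $U$ is nonempty and $V$ meets $\E_t$.

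Now let $V$ be an open subset of $\E\oplus Y$ which meets some $\E_t\oplus Y$. As $S$ is mixing, the preceding paragraph shows that the open set $\bigcup_{n\ge0}(T\oplus S)^{-n}(V)$ is dense. Intersect these sets over all such $V$ in a countable base of the topology. The intersection is residual, and each of its points has the required property.
\end{proof}

The second lemma is the obstruction. It holds for every vector, and it survives multiplication by scalars.

\begin{lem}\label{obstruct}
Let $z\in\E\setminus\{0\}$, let $n_i\to\infty$ with $n_i\in I_{k_i}$, and let $\lambda_i\in\K$. If the sequence $x^i=\lambda_iT^{n_i}z$ is bounded, then
\[
\big\|(I-P_{\tau(k_i)})\,x^i_0\big\|\to0 .
\]
\end{lem}
\begin{proof}
Choose $l$ with $z_l\ne0$. The coordinate of $x^i$ with index $l-n_i$ is $\lambda_iz_l$. For $n_i\ge l$, \eqref{coord} gives
\[
|\lambda_i|\,2^{-d_{n_i-l}}\|z_l\|\le\|x^i\|.
\]
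Since $d_{n_i-l}\le d_{n_i}+|l|$, there is a constant $C$ with $|\lambda_i|\le C\,2^{d_{n_i}}$ for all large $i$. Now $x^i_0=\lambda_iz_{n_i}$, and therefore
\begin{align*}
\big\|(I-P_{\tau(k_i)})x^i_0\big\|&\le C\,\big\|2^{d_{n_i}}(I-P_{\tau(k_i)})z_{n_i}\big\|\\
&=C\,\big\|(I-P_{\tau(k_i)})D_{n_i}z_{n_i}\big\|\le C\kappa\,\|D_{n_i}z_{n_i}\|.
\end{align*}
The last term tends to $0$ by \eqref{coord}.
\end{proof}

\subsection{Trees of Projections}\label{trees}

Fix a countable ordinal $\beta$. We build a tree $\Tr$ of finite sequences of positive integers, and we give each node $s$ a \emph{rank} $\rk(s)$ which is either $0$ or a successor ordinal. The root $\varnothing$ has rank $\beta+1$. A node of rank $0$ has no children and is called a \emph{leaf}. A node $s$ of rank $\delta+1$ is an \emph{inner node} and has the children $(s,n)$, $n\in\N$. Their ranks are assigned as follows.
\begin{itemize}
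\item If $\delta$ is $0$ or a successor, then $\rk(s,n)=\delta$ for all $n$.
\item If $\delta$ is a limit ordinal, then the ranks $\rk(s,n)$ form a strictly increasing sequence of successor ordinals with supremum $\delta$.
\end{itemize}
The tree is countable. Ranks decrease along branches, so the set $\Lf$ of leaves is infinite. The assignment guarantees that, for every ordinal $\gamma$,
\begin{equation}\label{rank}
\text{if infinitely many children of $s$ have rank}\le\gamma,\text{ then }\rk(s)\le\gamma+1.
\end{equation}
Let $\Tr^*=\Tr\setminus\{\varnothing\}$. We write $t^-$ for the parent of $t\in\Tr^*$, and $r\preceq t$ when $r$ is an initial segment of $t$. Enumerate the inner nodes without repetition as $s_1,s_2,\dots$ (for $\beta=0$ there is only one), and put $q(s_j)=2^j$. Then
\begin{equation}\label{qsum}
q(s)\ge2\quad\text{and}\quad\sum_{s\text{ inner}}\frac1{q(s)}\le1 .
\end{equation}

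\begin{defn}\label{admissible}
An \emph{admissible system} on $E$ consists of projections $Q_t\neq I$ and operators $L_t$, $t\in\Tr^*$, with the following properties.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item If $t\ne t'$, then $Q_t$ and $L_t$ commute with $Q_{t'}$. The projections $P_t=\prod_{\varnothing\ne r\preceq t}Q_r$ are uniformly bounded.
\item $L_t(E)\subseteq Q_t(E)$. For each inner node $s$ and each $v\in E$, we have $L_{(s,n)}v\to v$ weakly as $n\to\infty$.
\item If $v_i\in Q_{t_i}(E)$, the nodes $t_i$ are pairwise distinct, and $v_i\to v$ in norm, then $v=0$.
\item If $v_i\in Q_{t_i}(E)$, the parents $t_i^-$ are pairwise distinct, and $v_i\to v$ weakly, then $v=0$.
\end{enumerate}
\end{defn}

Fix an admissible system, and let $\E$ and $T$ be obtained from $\{P_t\}_{t\in\Lf}$ as in Section~\ref{shift}. We put $P_\varnothing=I$ and define $R_t$ and $\E_t$ for all nodes by the same formulas as before. Note that $\E_\varnothing=\E$ and that $R_t=\bigcap_{\varnothing\ne r\preceq t}Q_r(E)$ for $t\in\Tr^*$.

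\begin{lem}\label{lift}
Let $s$ be an inner node and $x\in\E_s$. There are $x^n\in\E_{(s,n)}$ such that $x^n\to x$ weakly.
\end{lem}
\begin{proof}
Write $L_n=L_{(s,n)}$. By (A2) and the uniform boundedness principle, $C=\sup_n\|L_n\|$ is finite. Each $D_j$ is a polynomial in finitely many of the $Q_t$, so by (A1) it commutes with $L_n$ for all large $n$. As $D_0=I$, we can choose integers $m_n\ge0$ with $m_n\to\infty$ such that $L_n$ commutes with $D_j$ whenever $|j|\le m_n$. Define $\Lambda_n$ on $\E$ by
\[
(\Lambda_ny)_j=L_ny_j\quad\text{if }|j|\le m_n,\qquad(\Lambda_ny)_j=0\quad\text{otherwise}.
\]
The commutation gives $\|\Lambda_n\|\le C$. By (A2), $\Lambda_ny\to y$ weakly for every finitely supported $y$, and hence for every $y\in\E$. By (A1), $L_n$ leaves $R_s$ invariant, and by (A2) its range lies in $Q_{(s,n)}(E)$. So $x^n=\Lambda_nx$ belongs to $\E_{(s,n)}$.
\end{proof}

\begin{lem}\label{notsuper}
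$T$ is not $\beta$-sequentially supercyclic.
\end{lem}
\begin{proof}
Let $z\in\E\setminus\{0\}$ and $O=\K\cdot\Orb(z,T)$. For $\gamma\le\beta$, put
\[
M_\gamma=O\cup\{x\in\E: x_0\in R_t\text{ for some node $t$ with }\rk(t)\le\gamma\}.
\]
The root has rank $\beta+1$, so it does not occur here. Thus $M_\beta$ is a countable union of proper closed subspaces, and $M_\beta\ne\E$ by Baire's theorem. It is enough to prove that $O^{(\gamma)}\subseteq M_\gamma$ for all $\gamma\le\beta$. Note that each $M_\gamma$ contains all $x$ with $x_0=0$.

Suppose that $x^i\in M_\gamma$ and that $x^i\to x$ weakly, where $x\notin O$. We claim that, after passing to a subsequence, there are nodes $t_i$ and vectors $v_i$ with
\begin{equation}\label{approx}
\rk(t_i)\le\gamma,\qquad v_i\in R_{t_i},\qquad\|x^i_0-v_i\|\to0 .
\end{equation}
This is clear if infinitely many $x^i$ lie outside $O$. Otherwise we may write $x^i=\lambda_iT^{n_i}z$ with $n_i\in I_{k_i}$. Lines are weakly closed and $x\notin O$, so $n_i\to\infty$. Lemma~\ref{obstruct} now gives \eqref{approx}, with the leaves $t_i=\tau(k_i)$ and with $v_i=P_{t_i}x_0^i$. This proves the claim.

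Passing to a further subsequence, we are in one of three cases.
\begin{enumerate}[label=(\alph*)]
\item All $t_i$ are equal to one node $t$. Then $x_0\in R_t$ and $x\in M_\gamma$.
\item The $t_i$ are pairwise distinct children of one node $s$. Then $v_i\in R_s$, so $x_0\in R_s$. Moreover, $\rk(s)\le\gamma+1$ by \eqref{rank}.
\item The parents $t_i^-$ are pairwise distinct. Then $x_0=0$ by (A4).
\end{enumerate}
Hence, for $\gamma<\beta$, weak limits of sequences in $M_\gamma$ belong to $M_{\gamma+1}$. If the convergence $x^i\to x$ is in norm, then $v_i\to x_0$ in norm, and (A3) gives $x_0=0$ in case (b) as well. So $M_0$ is norm closed, and $O^{(0)}\subseteq M_0$. The inclusion $O^{(\gamma)}\subseteq M_\gamma$ follows by induction, the limit steps being immediate.
\end{proof}

\begin{lem}\label{inverse}
$T^{-1}$ is not $\omega_1$-sequentially hypercyclic.
\end{lem}
\begin{proof}
Let $z\in\E$. If $z\in\E_t$ for some leaf $t$, then $\Orb(z,T^{-1})$ lies in the proper closed subspace $\E_t$. So assume that $z$ belongs to no such $\E_t$. We show that
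\[
M=\Orb(z,T^{-1})\cup\{x\in\E:x_0=0\}
\]
is weakly sequentially closed. Since $M\neq\E$, this will finish the proof by Lemma~\ref{closures}(2).

It suffices to show that, if $n_i\to\infty$ and $C=\sup_i\|T^{-n_i}z\|$ is finite, then $(T^{-n_i}z)_0\to0$. Suppose first that $\{d_{n_i}\}$ is unbounded. We may assume that $d_{n_i}\to\infty$. Let $n_i\in I_{k_i}$ and $t_i=\tau(k_i)$. For fixed $l\in\Z$ and large $i$, we have $n_i+l\in I_{k_i}$. The coordinate of $T^{-n_i}z$ with this index is $z_l$, so
\[
2^{d_{n_i+l}}\|(I-P_{t_i})z_l\|=\|(I-P_{t_i})D_{n_i+l}z_l\|\le\kappa C .
\]
Thus $P_{t_i}z_l\to z_l$ in norm for every $l$. If some leaf $t$ occurs infinitely often among the $t_i$, then $z\in\E_t$. If none does, then $z=0$ by (A3). Both conclusions contradict our assumption on $z$.

Hence $\{d_{n_i}\}$ is bounded, and \eqref{coord} gives
\[
\|(T^{-n_i}z)_0\|=\|z_{-n_i}\|=2^{d_{n_i}}\|D_{-n_i}z_{-n_i}\|\to0.\qedhere
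\]
\end{proof}

\begin{prop}\label{general}
Let $S$ be an invertible mixing operator on a separable Banach space $Y$, where $Y=\{0\}$ is allowed. Then $T\oplus S$ is of type $\beta$.
\end{prop}
\begin{proof}
Take $\xi$ in the residual set of Lemma~\ref{reach}, and put $O=\Orb(\xi,T\oplus S)$. We show by induction on the rank that
\[
\E_s\oplus Y\subseteq O^{(\rk(s))}\qquad(s\in\Tr).
\]
For leaves this is Lemma~\ref{reach}. If $\rk(s)=\delta+1$, then all children of $s$ have rank at most $\delta$, so $\E_{(s,n)}\oplus Y\subseteq O^{(\delta)}$ for all $n$. Lemma~\ref{lift} then gives $\E_s\oplus Y\subseteq O^{(\delta+1)}$. At the root we obtain $O^{(\beta+1)}=\E\oplus Y$, which is property (1) of Definition~\ref{type}.

The operators $T$ and $T^{-1}$ are factors of $T\oplus S$ and $(T\oplus S)^{-1}$, respectively. So properties (2) and (3) follow from Lemmas~\ref{notsuper} and~\ref{inverse}.
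\end{proof}

\subsection{Proof of Theorem~\ref{thmWS}}\label{proofWS}

Let $W=\{0,1\}^{\Tr^*}$ and $C_t=\{u\in W:u_t=1\}$. Let $\nu$ be the product probability measure on $W$ for which $\nu(C_t)=1/q(t^-)$. It is nonatomic, because the infinitely many children of the root give independent sets of the same measure. On $E=L^p(W,\nu)$, define
\[
Q_tv=\chi_{C_t}v,\qquad L_t=q(t^-)\,Q_t .
\]
We check that this system is admissible. Clearly $Q_t\ne I$, and (A1) holds with $\|P_t\|\le1$. For every $g\in L^1(W)$ and every sequence of pairwise distinct nodes $t_i\in\Tr^*$, we have
\begin{equation}\label{indep}
\int_{C_{t_i}}g\,d\nu-\nu(C_{t_i})\int_Wg\,d\nu\to0 .
\end{equation}
Indeed, the difference is eventually $0$ if $g$ depends on finitely many coordinates, and such functions are dense in $L^1(W)$.

For (A2), apply \eqref{indep} to $t_i=(s,i)$ and $g=v\psi$, where $\psi$ lies in the dual space $L^{p'}(W)$.

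In the situation of (A3), the function $v_i$ vanishes outside $C_{t_i}$. Therefore $\int_{C_{t_i}}|v|^p\,d\nu\to\|v\|^p$. As $\nu(C_{t_i})\le1/2$, \eqref{indep} gives $\|v\|^p\le\|v\|^p/2$, and so $v=0$.

In the situation of (A4), we have $\sum_i\nu(C_{t_i})\le1$ by \eqref{qsum}. For each $m$, the functions vanishing outside $\bigcup_{i\ge m}C_{t_i}$ form a closed subspace, which must contain the weak limit $v$. The measure of this union tends to $0$ as $m\to\infty$, and so $v=0$.

Now form $\E$ and $T$, using $\ell^p(\Z;E)$. By Proposition~\ref{general} with $Y=\{0\}$, the operator $T$ is of type $\beta$. It remains to recognize it as a composition operator. Each $D_n$ is the multiplication by a positive function, which we write as $\rho_n^{1/p}$. We have $\rho_0=1$, and $\rho_{n+1}/\rho_n$ takes only the values $2^{\pm p}$. Put
\[
X=\Z\times W,\qquad \mu(\{n\}\times B)=\int_B\rho_n\,d\nu,\qquad f(n,u)=(n+1,u).
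\]
This system satisfies \eqref{star} with $c=2^p$, and it is dissipative, generated by $\{0\}\times W$. The map $\varphi\mapsto\{\varphi(n,\cdot)\}_{n\in\Z}$ is an isometry of $L^p(X)$ onto $\E$ which carries $T_f$ to $T$. Finally, $\mu$ is a nonatomic $\sigma$-finite measure on a standard Borel space, so $L^p(X)$ is isometric to $L^p[0,1]$. \qed

\subsection{Proofs of Theorem~\ref{thmBS} and Proposition~\ref{ellone}}

\begin{lem}\label{sequence}
The spaces $c_0$ and $\ell^p$, $1<p<\infty$, carry admissible systems.
\end{lem}
\begin{proof}
Let $G$ be the countable set of all finite subsets of $\Tr^*$. Let $E$ be $c_0(G)$ or $\ell^p(G)$, with unit vectors $e_F$, $F\in G$. A node $t\in\Tr^*$ splits $G$ into the pairs $(F,F\cup\{t\})$ with $t\notin F$. On each of the corresponding pairs of coordinates, let $Q_t$ and $L_t$ act by
\[
Q_t:(a,b)\mapsto(b/q,\,b),\qquad L_t:(a,b)\mapsto(a,\,qa),\qquad\text{where }q=q(t^-).
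\]
Then $Q_t\neq I$ is a projection, $\|Q_t\|\le1+1/q$ and $\|L_t\|\le1+q$. Both operators have the range
\begin{equation}\label{range}
\{v\in E: v(F\cup\{t\})=q\,v(F)\text{ whenever }t\notin F\}.
\end{equation}

Two distinct nodes split $G$ into quadruples. On each quadruple, the operators attached to the two nodes act as $A\otimes I$ and $I\otimes A'$ for some $2\times2$ matrices $A$ and $A'$, so they commute. By \eqref{qsum}, $\|P_t\|\le\prod_{s\text{ inner}}(1+1/q(s))\le3$. This proves (A1).

Fix $F\in G$ and an inner node $s$. For large $n$,
\[
L_{(s,n)}e_F=e_F+q(s)\,e_{F\cup\{(s,n)\}},
\]
and this tends weakly to $e_F$. Since $\|L_{(s,n)}\|\le1+q(s)$, we obtain (A2).

In both (A3) and (A4) the nodes $t_i$ are pairwise distinct. So, for fixed $F$ and large $i$, \eqref{range} gives
\[
v_i(F)=\frac{v_i(F\cup\{t_i\})}{q(t_i^-)} .
\]
In (A3), the numerator is at most $\|v_i-v\|+|v(F\cup\{t_i\})|$ in modulus, and this tends to $0$. In (A4), the numerator is bounded and the denominator tends to infinity. In either case $v(F)=0$ for all $F$.
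\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBS}]
Let $Y_0$ be the complemented subspace in the hypothesis. If $Y_0$ is isomorphic to $L^1[0,1]$, take $\E$ and $T$ from Section~\ref{proofWS}, with $p=1$. Otherwise, take the admissible system of Lemma~\ref{sequence}, and form $\E$ and $T$ using $c_0(\Z;E)$ or $\ell^p(\Z;E)$ accordingly. In each case $\E$ is isomorphic to $Y_0$. As $Y_0$ is isomorphic to its square and is complemented in $Y$, the space $Y$ is isomorphic to $\E\oplus Y$. Choose an invertible mixing operator $S$ on $Y$ and apply Proposition~\ref{general}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ellone}]
Let $E=\ell^1(\N)$. Let $\Lf$ be the set of triples $t=(m,a,b)$ of positive integers with $m\le a$ and $a+m\le b$, and put
\[
P_tv=\sum_{i=1}^mv(i)\,(e_i+e_{a+i}-e_{b+i}).
\]
These are projections of norm at most $3$. Form $\E$ and $T$ as in Section~\ref{shift}, using $\ell^1(\Z;E)$. Then $\E$ is isometric to $\ell^1$.

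Let $x\in\E$ be finitely supported, with all coordinates in the span of $e_1,\dots,e_m$. Vectors of this form, with $m$ arbitrary, are dense in $\E$. Let $J_ax$ be obtained by applying the map $e_i\mapsto e_{a+i}$ to each coordinate of $x$. The sequence $\{J_ax\}_{a\in\N}$ is bounded in $\E$. Hence, given finitely many functionals and $\varepsilon>0$, there are positive multiples $a<b$ of $m$ such that each of the functionals has modulus less than $\varepsilon$ at $J_ax-J_bx$. As $x+J_ax-J_bx\in\E_{(m,a,b)}$, the union of the spaces $\E_t$ is weakly dense. By Lemma~\ref{reach}, $T$ is weakly hypercyclic.

Every $v\in R_t$ satisfies $\|v-e_1\|\ge|v(1)-1|+|v(1)|\ge1$. Let $z\ne0$, and let $x$ be a vector with $x_0=e_1$ in the norm closure of $\K\cdot\Orb(z,T)$. By Lemma~\ref{obstruct}, $x$ is not the limit of a sequence $\lambda_iT^{n_i}z$ with $n_i\to\infty$. So it lies on one of the lines $\K\,T^nz$. These lines contain only countably many vectors with $x_0=e_1$, whereas $\E$ contains uncountably many. Hence $T$ is not supercyclic.
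\end{proof}

\subsection{Proof of Theorem~\ref{thmBD}}

Recall that $a_n=\mu(f^n(W))$. By \eqref{star}, we have $c^{-1}\le a_{n+1}/a_n\le c$ for all $n$. Clearly (3) implies (1).

Assume (1). By Lemma~\ref{factor}, the shift $\sigma$ is a factor of $T_f$, so there is $y\in\ell^p(a)$ with $\Orb(y,\sigma)^{(\omega_1)}=\ell^p(a)$. From here the argument is essentially the one for weighted shifts in \cite{BCS, Sh}. The numbers $y_n=(\sigma^ny)_0$, $n\ge0$, are dense in $\K$, and so $\sum_l|y_l|^p=\infty$. The proper subset $\Orb(y,\sigma)\cup\{x:x_0=0\}$ of $\ell^p(a)$ cannot be weakly sequentially closed. Hence there are $n_i\to\infty$ such that $\sigma^{n_i}y$ converges weakly to a vector $x$ with $x_0\ne0$.

Since $y_{n_i}\to x_0$ and $|y_{n_i}|^pa_{n_i}\to0$, we get $a_{n_i}\to0$. It follows that $a_{n_i-l}\to0$ for every $l\in\Z$. If the lower limit in (2) were at least $\eta>0$, we would have $\liminf_ia_{l-n_i}\ge\eta$ for every $l$. Fatou's lemma would then give
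\[
\liminf_i\|\sigma^{n_i}y\|^p=\liminf_i\sum_{l\in\Z}|y_l|^pa_{l-n_i}\ge\eta\sum_{l\in\Z}|y_l|^p=\infty,
\]
which is impossible for a weakly convergent sequence. This proves (2).

Assume (2), and choose $n_i\to\infty$ with $a_{n_i}+a_{-n_i}\to0$. If $\varphi$ is bounded and vanishes outside $\bigcup_{|l|\le m}f^l(W)$ for some $m$, then
\[
\|T_f^{\pm n_i}\varphi\|_p^p\le\|\varphi\|_\infty^p\sum_{|l|\le m}a_{l\mp n_i}\to0 .
\]
Such functions are dense in $L^p(X)$. For two of them, $\varphi$ and $\psi$, we have $\varphi+T_f^{-n_i}\psi\to\varphi$ and $T_f^{n_i}(\varphi+T_f^{-n_i}\psi)\to\psi$. So $T_f$ is topologically transitive, and (3) follows from Birkhoff's transitivity theorem. \qed

%##############################
\section{Open Questions}
%##############################

Theorem~\ref{thmWS} shows that every countable successor ordinal is the least $\alpha$ for which some operator is $\alpha$-sequentially hypercyclic. It does not decide the limit case.

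\begin{prob}
Is there an operator on Hilbert space which is $\omega$-sequentially hypercyclic but is not $n$-sequentially hypercyclic for any $n\in\N$?
\end{prob}

There is a gap between Proposition~\ref{compact} and Theorem~\ref{thmBS}.

\begin{prob}
Which separable Banach spaces support a weakly sequentially hypercyclic operator that is not hypercyclic? Does every space with an unconditional basis and without the Schur property support one?
\end{prob}

Our last question asks for a counterpart of Theorem~\ref{thmBD} when the distortion is unbounded.

\begin{prob}
Characterize the weakly sequentially hypercyclic dissipative composition operators in terms of the Radon--Nikodym derivatives of the iterates of $f$.
\end{prob}

\end{document}
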